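\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\dra}{\dashrightarrow}

\begin{document}

\title[On solvable covers of K3 surfaces]{On solvable covers of K3 surfaces by K3 or Abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garbagnati characterized by lattice embeddings the K3 surfaces which are quotients of an Abelian surface, or of a K3 surface by an Abelian group. We study the same problem without the Galois hypothesis. For every solvable permutation group of prime degree $p\geq5$, we determine the K3 surfaces which are rationally covered by a K3 or Abelian surface with this monodromy group. For dihedral groups the criterion is again a lattice embedding, or equivalently a configuration of rational curves. For every other non-cyclic solvable group of prime degree which occurs, including $\mathfrak S_3$, no criterion in terms of the N\'eron--Severi lattice exists. The same failure occurs for solvable covers by Abelian surfaces.
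\end{abstract}

\maketitle

\section{Introduction}

By a \emph{cover} of a complex projective K3 surface $X$ we mean a dominant rational map $Y\dra X$, where $Y$ is a K3 or an Abelian surface. Galois covers are governed by lattices. The model is Nikulin's theorem \cite{N1}: being a Kummer surface is equivalent both to a primitive embedding of the Kummer lattice in $NS(X)$ and to the presence of 16 disjoint smooth rational curves. After the work of Bertin \cite{B}, Garbagnati \cite{G} extended both criteria to all quotients of Abelian surfaces. She also extended the first one to quotients of K3 surfaces by Abelian groups.

An arbitrary cover has a monodromy group, which permutes its sheets transitively. We speak of a \emph{$G$-cover} if this permutation group is $G$, and of a \emph{solvable cover} if it is solvable. The two questions of \cite{G} make sense in this generality.

\medskip
{\bf Question A)} Does the lattice $NS(X)$ decide whether $X$ has a $G$-cover?

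\medskip
{\bf Question B)} Is the existence of a $G$-cover detected by configurations of rational curves on $X$?

\medskip
We treat the solvable covers of prime degree $p$. By a theorem of Galois their monodromy groups are
$$G_{p,h}=\{z\mapsto \lambda z+\beta\ :\ \lambda,\beta\in\F_p,\ \lambda^h=1\},\qquad h\mid p-1 .$$
The case $h=1$ is the Galois case, and $G_{p,2}$ is dihedral. Our results are the following.
\begin{itemize}
\item For every $p\geq5$ and every $h>1$, we give a necessary and sufficient condition for $X$ to have a $G_{p,h}$-cover (Theorem \ref{thm:main}).
\item Both questions have a positive answer for dihedral groups with $p\geq5$. For instance, if $p\geq 7$, then $X$ has a dihedral cover of degree $p$ if and only if it is a Kummer surface (Corollary \ref{cor:dihedral}).
\item Question A) has a negative answer for every other non-cyclic $G_{p,h}$ which occurs (Theorem \ref{thm:QA}). This includes degree 3, the smallest degree of a non-Galois cover.
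\item Question A) also has a negative answer for solvable covers by Abelian surfaces, for example in degree 52 (Theorem \ref{thm:abelian}).
\end{itemize}

Covers with negative definite branch curve are well understood. Their Galois closures are birational to K3 or Abelian surfaces, and they are studied by Xiao \cite{X}, Whitcher \cite{W}, Roulleau \cite{Ro} and Garbagnati, Penegini and Perego \cite{GPP}. Other covers are obtained by composing Galois covers \cite{N4,CG}, or from isogenies of genus one fibrations \cite{Ma,vGS}. Hodge theoretic conditions in prime degree are studied in \cite{BSV}, and triple covers of K3 surfaces in \cite{GP}.

The difficulty for a general cover is that its branch curve could have positive self-intersection and arbitrary singularities. The main step of this paper, Proposition \ref{prop:structure}, excludes this for solvable covers of prime degree $p\geq5$. The bound on $p$ is sharp (Example \ref{ex:three}). We do not classify the covers of degree 3, the covers of composite degree, or the non-solvable ones.

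Section 2 collects known facts and Section 3 describes the branch curve. Section 4 contains the results on covers by K3 surfaces, and Section 5 the result on covers by Abelian surfaces.

\medskip
{\bf Notation}: $U$ is the hyperbolic plane, root lattices are negative definite, $T_X$ is the transcendental lattice of $X$, and $\omega$ is a non-zero holomorphic 2-form on $X$ or one of its pull-backs.

\section{Preliminaries}

\subsection{Lattices}
Let $X$ be the minimal resolution of the quotient of an Abelian surface (resp. a K3 surface) by a symplectic action of $\Z/h\Z$, without translations in the Abelian case. We denote by $K_h$ (resp. $M_h$) the primitive closure in $NS(X)$ of the lattice spanned by the exceptional curves. The lattices $K_2,K_3,K_4,K_6$ have ranks $16,18,18,18$. The lattices $M_2,M_3,M_4$ are overlattices of $A_1^8$, $A_2^6$, $A_3^4\oplus A_1^2$ with no additional roots.

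\begin{theorem}[{\cite{N1}, \cite{B}, \cite[Theorems 4.4 and 5.2]{G}}]\label{thm:known}
A K3 surface $X$ is the minimal resolution of such a quotient if and only if $K_h$ (resp. $M_h$) embeds primitively in $NS(X)$.
\end{theorem}

If $\rho(X)\leq19$, a \emph{very general deformation} of $X$ is a K3 surface $X'$ whose period is very general in the period domain of $T_X$. Then $NS(X')\simeq NS(X)$. Moreover $T_{X'}\otimes\Q$ has only scalar Hodge endomorphisms, since the eigenspaces of the non-scalar rational endomorphisms form a countable family of proper subspaces.

A cover of degree $n$ induces an isomorphism of the rational Hodge structures $T_X\otimes\Q$ and $T_Y\otimes\Q$. For $p\nmid n$ it induces an isometry $T_X(n)\otimes\Z_p\simeq T_Y\otimes\Z_p$.

\subsection{Covers}\label{sub:covers}
Given a cover, let $g:Z\to X$ be the normalization of $X$ in $\C(Y)$. Let $B\subset X$ be the branch curve and $R\subset Z$ the ramification curve. Every resolution $\wt Z$ of $Z$ maps to its minimal model $Y$. We call \emph{exceptional} the curves contracted by this map. They form a normal crossing union of trees of smooth rational curves.

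For a prime divisor $D$ on a model of $X$ or of $Y$, put $a(D)=1+\operatorname{ord}_D\omega$. If $\wt D$ lies over $D$ with ramification index $e$, then $a(\wt D)=e\,a(D)$. A curve $\wt D\subset\wt Z$ is exceptional exactly when $a(\wt D)>1$. Hence the exceptional curves are the components of $R$ and the curves lying over points of $X$ (cf. \cite{D}). In particular:
\begin{itemize}
\item $R$ is negative definite for Mumford's intersection pairing on $Z$;
\item all components of $B$ are rational;
\item $Z$ has a birational morphism to $Y$, so its singularities are rational.
\end{itemize}
If $B$ is negative definite, the divisor of $\omega$ on a resolution of the Galois closure has negative definite support. So the Galois closure has $\kappa=0$ and $p_g=1$. Its minimal model is then a K3 or Abelian surface, on which $G$ acts symplectically.

Now let $D$ be a curve obtained by repeatedly blowing up a K3 or Abelian surface, and put $a=a(D)$. Choose a rational function $u$ with $\operatorname{ord}_Du=1$ and write $\omega=u^{a-1}du\wedge\eta$, with $\eta$ regular along $D$. For $q\in D$ put
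$$c(q)=1+\operatorname{ord}_q(\eta|_D)\in\Z/a\Z .$$
Changing $u$ multiplies $\eta|_D$ by an $a$-th power, so $c(q)$ depends neither on $u$ nor on the model. We call $q$ \emph{free} if $c(q)=1$.

\begin{lemma}\label{lem:free}
{\rm(1)} The list of the values of $c$ at the non-free points is empty if $a=2$. If $a>2$, it is either $(-1)$ or a pair $(\gamma,-\gamma)$.

{\rm(2)} In the tree of curves created by the blow-ups, every curve $D'$ of a branch attached to $D$ at a free point satisfies $a(D')\geq a+1$. Equality holds for at most one curve of the branch.
\end{lemma}
\begin{proof}
Consider the surface on which $D$ is created. There $c(q)=1$, unless $q$ lies on an earlier curve $D_i$, in which case $c(q)=a(D_i)$. There are zero, one or two such curves, and accordingly $a$ equals $2$, $a(D_1)+1$ or $a(D_1)+a(D_2)$. Since $a(D_i)\geq2$, this proves (1) and shows that the free points are those lying on no earlier curve. A branch at a free point $q$ therefore arises by blowing up $q$ and points infinitely near to it. The first blow-up gives the value $a+1$, and the later ones give larger values.
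\end{proof}

\subsection{Genus one fibrations}\label{sub:fibrations}
We use the following facts, see \cite[Chapters 11 and 16]{H} and \cite{C}. The Jacobian $J\to\PP^1$ of a genus one fibration on a K3 surface is a K3 surface with the same singular fibres. The K3 fibrations with Jacobian $J$ are the torsors $J_\alpha$, where $\alpha$ runs over the Tate--Shafarevich group. This group is naturally isomorphic to $\operatorname{Br}(J)=\operatorname{Hom}(T_J,\Q/\Z)$, and $T_{J_\alpha}$ is Hodge isometric to $\ker\alpha$.

If $j\equiv0$ or $j\equiv1728$, then $J$ has an automorphism which multiplies its 2-form by a root of unity of order 3 or 4. So a very general deformation has no fibration with these $j$-invariants.

A fibration has \emph{type $(p,h)$} if the generic fibre of its Jacobian has a Galois stable subgroup of order $p$, on which the Galois group of $\C(\PP^1)$ acts through a group of order $h$. If $j$ is not constant, it then factors through the modular curve $X_0(p)$. Recall that $X_0(p)$ has degree $p+1$ over the $j$-line and has two cusps, of widths $1$ and $p$.

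\begin{lemma}\label{lem:isogeny}
{\rm(1)} If $X$ has a fibration of type $(p,h)$, it has a $G_{p,h}$-cover by a K3 surface.

{\rm(2)} Let $Y\dra X$ be a cover of prime degree $p$ whose branch curve lies in fibres of a genus one fibration. Then either $Z$ is the normalization of a base change of this fibration, or $Y$ is a K3 surface, the monodromy group is some $G_{p,h}$, and the fibration has type $(p,h)$.
\end{lemma}
\begin{proof}
A map of degree $p$ between genus one curves over $\C(\PP^1)$ induces an isogeny $\psi$ of their Jacobians. Its Galois closure is obtained by adjoining the points of $\ker\psi$. So its monodromy group is $G_{p,h}$, where $h$ is the order of the Galois action on $\ker\psi$. By the Weil pairing, $h$ is also the order of the action on the kernel of the dual isogeny.

(1) Write $X=J_\alpha$ and $\alpha=p\beta$. Multiplication by $p$ gives a map $J_\beta\dra J_\alpha$, and the given subgroup factors it into two maps of degree $p$. The intermediate surface lies between two K3 surfaces, so it is birational to a K3 surface.

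(2) If $\C(\PP^1)$ is not algebraically closed in $\C(Y)$, the cover is a base change, because $p$ is prime. Otherwise the general fibre of $Z\to\PP^1$ is a connected \'etale cover of a genus one curve, and it avoids $R$. So $Y$ has a genus one fibration over $\PP^1$ and is not Abelian. The first paragraph gives the rest.
\end{proof}

\section{The branch curve of a solvable cover of prime degree}

\begin{proposition}\label{prop:structure}
Let $Y\dra X$ be a $G_{p,h}$-cover with $p\geq5$. Then one of the following holds:
\begin{enumerate}
\item $B$ is negative definite;
\item $B$ lies in fibres of a fibration of type $(p,h)$, the surface $Y$ is K3, and $h$ is divisible by $3$ or by $4$.
\end{enumerate}
\end{proposition}

An Abelian subgroup of $G_{p,h}$ either consists of translations or fixes exactly one sheet. In the latter case it acts freely on the other sheets. A non-Abelian subgroup is transitive and has trivial centre.

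Write $B=B_t+B_u$, where the inertia groups along $B_t$ consist of translations and those along $B_u$ fix one sheet. We call $x\in B$ \emph{essential} if the monodromy group $G_x$ of the cover over a small ball around $x$ is not Abelian. An essential point is a singular point of $B$ and is not a node. The curves $B_t$ and $B_u$ can meet only at essential points.

Let $X'\to X$ be the minimal embedded resolution of $B$ at the essential points. In this section a prime denotes the strict transform on $X'$. For a divisor $C$ supported on $B$, let $C_u$ be its part supported on $B_u$.

\begin{lemma}\label{lem:ineq}
Every non-zero divisor $C$ supported on $B$ satisfies
$$(p-1)C^2+(C_u')^2<0 .$$
\end{lemma}
\begin{proof}
Let $g':Z'\to X'$ be the normalization in $\C(Y)$. At every point of $B_u'$ the local monodromy group is Abelian and fixes exactly one sheet. So a neighbourhood of $B'_u$ lifts isomorphically to $Z'$. Let $S'$ be the lift of $C'_u$, and put $V'=pS'-g'^*C'_u$. Then
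$$g'_*V'=0,\qquad (V')^2=p(p-1)(C'_u)^2 .$$
The push-forward $V$ of $V'$ to $Z$ satisfies $g_*V=0$ and $V^2\geq(V')^2$. The divisor $(p-1)g^*C-V$ is non-zero, and it has coefficient zero along the unramified curves. So it is supported on $R$, and
$$0>p(p-1)^2C^2+V^2\geq p(p-1)\bigl((p-1)C^2+(C_u')^2\bigr).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:simple}
Every essential point is a simple (ADE) singularity of $B$.
\end{lemma}
\begin{proof}
For an essential point $x$, let $\delta_x$ be the $\delta$-invariant and $b_x$ the number of branches. Since $x$ is not a node, $\delta_x\geq b_x$. Let $\nu_x$ be the sum of the multiplicities $\mu$ of the strict transforms of $B$ at the points blown up over $x$.

Once the strict transform is smooth, it meets the curves created so far with total multiplicity at most $\sum_{\mu\geq2}\mu$. Each further blow-up lowers its intersection number with those curves. Hence $\nu_x\leq2\sum_{\mu\geq2}\mu$, and
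$$8\delta_x-\nu_x\ \geq\ \sum_{\mu\geq2}(4\mu^2-6\mu).$$
The summand is $4$ for $\mu=2$, it is $18$ for $\mu=3$, and it is at least $10\mu$ for $\mu\geq4$.

Put $s_x=8\delta_x-\nu_x-10b_x$. A non-simple point has multiplicity at least 4, or is a triple point with an infinitely near triple point \cite[II.8]{BHPV}. In both cases $s_x\geq0$.

A simple point has $s_x\geq-10$. This is clear if $b_x=1$. For $A_{2k-1}$ with $k\geq2$ we have $8\delta_x-\nu_x=6k$, and for $D_4$ this number is $21$. Any other triple point has $b_x\leq 2$ or has an infinitely near singular point, and the estimate above suffices.

It follows that
$$w_x:=2(p-1)\delta_x-\nu_x-2p(b_x-1)=2p+s_x+2(p-5)(\delta_x-b_x)$$
is always non-negative, and is at least $2p$ if $x$ is not simple.

Join two components of $B$ when they share an essential point. Let $C$ be the sum of the $m$ curves in a connected component of the resulting graph. Summing over the essential points on $C$, we have $m\leq1+\sum(b_x-1)$. Adjunction gives $C^2\geq2\sum\delta_x-2m$ and $(C'_u)^2\geq-2m-\sum\nu_x$. Lemma \ref{lem:ineq} now yields $\sum w_x<2p$, so all these points are simple.
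\end{proof}

At an essential point $x$ the curve $B$ is thus weighted homogeneous. Let $E\subset X'$ be the \emph{central curve} over $x$, that is, the divisor of the corresponding weighted blow-up. The other curves over $x$ form at most two toric chains attached to $E$. Each branch of $B$ is attached to its own point of $E$, either directly or at the far end of a chain.

The $\C^*$-action shows that $G_x$ is the monodromy group of a punctured tubular neighbourhood of the open part of $E$. The inertia group of $E$ is central in $G_x$, hence trivial. So there is a single curve $\wt E$ over $E$. It is rational, it satisfies $a(\wt E)=a(E)=:a$, and $\wt E\to E$ has degree $p$ and monodromy group $G_x$.

\begin{lemma}\label{lem:central}
The value of $a$ and the orders of the local monodromies of $\wt E\to E$ are
$$(2;\,3,3,3),\qquad(3;\,2,4,4)\qquad\text{or}\qquad(5;\,2,3,6),$$
with weights $(1,1)$, $(1,2)$ and $(2,3)$ respectively. All ramification points on $\wt E$ are free, and so are the branch points of order $a+1$ on $E$. All branches of $B$ at $x$ belong to $B_u$.
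\end{lemma}
\begin{proof}
If $\tilde q\in\wt E$ lies over $q$ with index $r$, then pulling back $\eta$ gives $c(\tilde q)=r\,c(q)$. Over a branch point of order $r\neq p$ there are one unramified point and $(p-1)/r$ points of index $r$. As in \cite{Ri}, the Riemann--Hurwitz formula leaves the orders
$$(2,2,p),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$

Consider $(2,2,p)$, and let $c_1,c_2$ be the values of $c$ at the two points of order 2. Over the $i$-th point, the value $c_i$ occurs once and $2c_i$ occurs at least twice. There are at most two non-free points on $\wt E$. So $2c_1\neq1$ would force $c_2=2c_2=1$, which is absurd. Hence $2c_1=1$, and likewise $2c_2=1$. Then $c_1=c_2\neq1$, and Lemma \ref{lem:free}(1) gives $c_1+c_2=0$. This contradicts $2c_1=1$.

In the other cases every point of $E$ has an unramified preimage, so the non-free values of $E$ reappear on $\wt E$. For fixed $a$, none of the lists in Lemma \ref{lem:free}(1) properly contains another. Thus every ramification point is free, that is, $r\,c(q)=1$ at each branch point.

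In particular $a$ is prime to all the orders $r$. It also divides $r-1$ for one of them, because at least one branch point is free on $E$. This gives the three stated cases. In the last one the non-free values on $E$ are $2$ and $3$, which determines the weights.

Finally, the monodromy group around a chain attached at $q$ is generated by the local monodromy at $q$. It contains no non-trivial translation, and the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:fibre}
A connected component $B_0$ of $B$ which contains an essential point is a Kodaira fibre of type $II$, $III$ or $IV$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:central}, $B_0\subset B_u$. Omit the central curves from the total transform of $B_0$ on $X'$. Let $\Theta$ be a connected component of the remaining curve which contains a component of $B'_0$.

Near $B_0'$ and near each chain in $\Theta$ there is a unique fixed sheet. So the monodromy group $K$ of a small neighbourhood of $\Theta$ fixes one sheet and acts freely on the others. On a resolution of $Z'$, let $\wt\Theta$ be a connected component of the preimage of $\Theta$ which does not lie on the fixed sheet. All its curves are exceptional.

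Suppose $\Theta$ meets a central curve $E$ at a branch point of order $r$. Over this point $\wt\Theta$ meets $\wt E$ in $|K|/r$ ramification points, and these are free. Two intersection points with the same $\wt E$ would create a cycle of exceptional curves. Intersections with two different curves $\wt E_1,\wt E_2$ would give $a(\wt E_1)<a(\wt E_2)<a(\wt E_1)$ by Lemma \ref{lem:free}(2). Therefore $\Theta$ meets the central curves in a single point, and $|K|=r$. In particular $B_0$ has only one essential point $x$.

A component of $B_0'$ in $\Theta$ has inertia of some order $e$ dividing $r$, and a curve $D\subset\wt\Theta$ above it has $a(D)=e$. Lemmas \ref{lem:free}(2) and \ref{lem:central} give
$$a+1\leq e\leq r\leq a+1 .$$
So $r=a+1$, and $\Theta$ contains only one component of $B_0'$.

Conversely, a branch point of order $a+1$ is free on $E$, so a branch of $B$ must pass through it. Thus $x$ is an ordinary triple point, a tacnode or a cusp, and $B_0$ has 3, 2 or 1 components respectively.

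It follows that $B_0^2\geq0$, with equality only if $x$ is the only singular point of $B_0$. Also $B_0^2-(B_0')^2$ equals $9$, $8$ or $6$. Lemma \ref{lem:ineq} gives $pB_0^2<9$. Since $B_0^2$ is even, it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
If there are no essential points, then $X'=X$ and $B_t\cap B_u=\emptyset$. So $B$ is negative definite by Lemma \ref{lem:ineq}.

Otherwise, by Lemma \ref{lem:fibre}, a connected component of $B$ is a fibre of a genus one fibration. Hence all of $B$ lies in fibres. The cover is not a base change, since the local monodromy groups of a base change are cyclic. Now apply Lemma \ref{lem:isogeny}(2). The assertion on $h$ follows from Lemma \ref{lem:central}.
\end{proof}

\begin{example}\label{ex:three}
For $p=3$ the branch curve can have a component of positive self-intersection. Let $(u_1,v_1)$ and $(u_2,v_2)$ be two general systems of affine coordinates on the plane, and put $\Delta_i=v_i^2-u_i^3$. The double plane $w^2=\Delta_1\Delta_2$ has singularities $9A_1+2A_2$, and its resolution $X$ is a K3 surface. The preimage $B_0$ of the line at infinity is a rational curve with two cusps, and $B_0^2=2$. Consider the triple cover
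$$t^3-3u_1u_2t=2(v_1v_2+w).$$
By Cardano's formula, its Galois closure is obtained by adjoining $s_1=\sqrt{\Delta_1}$ and a cube root of $(v_1+s_1)(v_2+s_2)$, where $s_2=w/s_1$. The square root ramifies along $B_0$ and the nine $A_1$-curves. We have $(v_i+s_i)(v_i-s_i)=u_i^3$, and $v_i+s_i$ has a triple pole at infinity. So the cube root ramifies only along the curves over the two $A_2$-points, where it gives the local universal covers.

Near a cusp of $B_0$ there are coordinates in which the double cover is $\tau^2=y^2+z^3$ and the cube root is that of $\tau+y$. This is the quotient map $\C^2\to\C^2/\mathfrak S_3$, so both $Z$ and $R$ are smooth over the cusp.

By adjunction, the ramification curves over $B_0$ and over the nine $A_1$-curves are disjoint $(-1)$-curves. Contracting them and the curves over the $A_2$-points gives a smooth surface $Y$ with $K_Y=0$. Since $e(X\setminus B)=-2$, its Euler number is $3(-2)+1+9\cdot3+2=24$. So $Y$ is a K3 surface.
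\end{example}

\section{K3 surfaces covered by K3 surfaces}

\subsection{Three non-Abelian quotients}
The non-cyclic groups $G_{p,h}$ with $p\geq5$ which act symplectically on a K3 surface are $G_{5,2}$, $G_{5,4}$ and $G_{7,3}$. By \cite[Lemma 2 and Table 2]{X}, the primitive closures of the exceptional lattices of the quotients are
$$M_{5,2}=M_2\oplus A_4^2,\qquad M_{5,4}=M_4\oplus A_4,\qquad M_{7,3}=M_3\oplus A_6 .$$
We need the converse, for which we include a short proof (compare \cite{W,GPP}).

\begin{lemma}\label{lem:three}
If $M_{p,h}$ embeds primitively in $NS(X)$, then $X$ is birational to the quotient of a K3 surface by $G_{p,h}$.
\end{lemma}
\begin{proof}
Choose a class of positive square which is orthogonal to $M_{p,h}$ and to no root outside it. After reflections and a change of sign, this class is nef. By \cite[Lemma 3.1]{B}, the roots of $M_{p,h}$ then have a basis of smooth rational curves.

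The divisible class in $M_h$ defines a cyclic cover of $X$ by a K3 surface $S$. The $A_{p-1}$-configurations lift to $S$, where they are permuted freely by $\Z/h\Z$. Let $L$ be the lattice spanned by these lifts.

Let $\Phi\subset H^2(S,\Z_p)$ be the sum of the eigenspaces for the faithful characters of $\Z/h\Z$. It is an orthogonal summand, hence unimodular. Symplectic automorphisms of orders $2,3,4$ have $8,6,4$ fixed points \cite{N2}. So by the Lefschetz formula $\Phi$ has rank $8,8,12$ in our three cases.

The sublattice $\Phi\cap(L\otimes\Z_p)$ has the same rank. It is not unimodular, being the tensor product of $A_{p-1}$ with a unimodular lattice. Hence the torsion of $NS(S)/L$ contains a subgroup of order $p$ on which $\Z/h\Z$ acts faithfully.

This subgroup defines a cyclic cover of $S$ which is Galois over $X$ with group $G_{p,h}$. Its branch curve is negative definite, so its minimal model is a K3 or Abelian surface. A symplectic automorphism of order $p\geq5$ of an Abelian surface is a translation. Since $S$ is a K3 surface, the Abelian case cannot occur.
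\end{proof}

\subsection{The main results}

\begin{theorem}\label{thm:main}
Let $p\geq5$ be a prime and let $h>1$ divide $p-1$. A K3 surface $X$ has a $G_{p,h}$-cover if and only if one of the following holds:
\begin{itemize}
\item[(a)] $h\in\{2,3,4,6\}$, and $K_h$ embeds primitively in $NS(X)$;
\item[(b)] $(p,h)\in\{(5,2),(5,4),(7,3)\}$, and $M_{p,h}$ embeds primitively in $NS(X)$;
\item[(c)] $h\in\{3,4,6\}$, and $X$ has a genus one fibration with constant $j$ whose monodromy group in $SL_2(\Z)$ has order $h$;
\item[(d)] $(p,h)\in\{(5,4),(7,3),(7,6),(13,12)\}$, and $X$ has a fibration of type $(p,h)$ with non-constant $j$.
\end{itemize}
The covering surface is always a K3 surface.
\end{theorem}
\begin{proof}
Suppose a cover exists and $B$ is negative definite. Let $W$ be the minimal model of the Galois closure. If $W$ is a K3 surface, we are in case (b). If $W$ is Abelian, the elements of order $p$ act by translations. They form the whole translation subgroup together with the identity, because $\F_p$ is its own centralizer in $G_{p,h}$. So $X$ is a quotient of the Abelian surface $W/\F_p$ by $\Z/h\Z$, which is case (a). In both cases $Y$ is birational to $W/(\Z/h\Z)$ and is a K3 surface.

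If $B$ is not negative definite, Proposition \ref{prop:structure} shows that $Y$ is a K3 surface and gives a fibration of type $(p,h)$ with $3\mid h$ or $4\mid h$. If $j$ is constant, the monodromy group is a finite cyclic subgroup of $SL_2(\Z)$. It acts faithfully on every stable line modulo $p$, so we are in case (c).

If $j$ is not constant, then $X_0(p)$ has genus zero, so $p\in\{5,7,13\}$. For $p=13$, the bound $\deg j\leq24$ forces the base to be $X_0(13)$ itself. This curve has elliptic points of orders 2 and 3, so there are local monodromies of orders divisible by 4 and by 3. Hence $h=12$. This gives (d).

Conversely, in cases (c) and (d) the fibration has type $(p,h)$, and Lemma \ref{lem:isogeny}(1) applies. In case (b), take the K3 surface of Lemma \ref{lem:three} and divide it by a point stabilizer of $G_{p,h}$.

In case (a), Theorem \ref{thm:known} shows that $X$ is birational to $A/(\Z/h\Z)$ for an Abelian surface $A$. As $h\mid p-1$, the module $H_1(A,\F_p)$ has a quotient of order $p$ on which $\Z/h\Z$ acts faithfully. This gives an isogeny $W\to A$ with an action of $G_{p,h}$ on $W$. We take for $Y$ the minimal model of $W/(\Z/h\Z)$.
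\end{proof}

\begin{corollary}\label{cor:dihedral}
For a prime $p\geq5$ the following are equivalent:
\begin{enumerate}
\item $X$ has a cover of degree $p$ with dihedral monodromy group;
\item $K_2$ embeds primitively in $NS(X)$, or $p=5$ and $M_{5,2}$ does;
\item $X$ contains a configuration $16A_1$ of smooth rational curves, or $p=5$ and it contains a configuration $8A_1+2A_4$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} and \cite{N1}, it only remains to show that $8A_1+2A_4$ gives a cover. The discriminant group of this lattice has $2$-rank $8>22-16$. So the configuration contains a non-empty even set of curves, which by \cite{N1} consists of the eight $A_1$-curves. The proof of Lemma \ref{lem:three} now applies.
\end{proof}

The next theorem shows that the conditions on fibrations in Theorem \ref{thm:main} cannot be replaced by conditions on lattices.

\begin{theorem}\label{thm:QA}
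Let $p$ be any prime, and suppose that $G=G_{p,h}$ is the monodromy group of some cover. The lattice $NS(X)$ determines whether $X$ has a $G$-cover by a K3 surface if and only if either $h=1$, or $h=2$ and $p\geq5$.
\end{theorem}
\begin{proof}
The positive cases are Theorem \ref{thm:known} and Corollary \ref{cor:dihedral}. In each remaining case we find a surface with a $G$-cover whose very general deformation $X'$ has none.

\smallskip
\emph{The case $h\in\{3,4,6\}$.} Let $X$ be a very general member of the family
$$y^2=x^3+f_6(t)^2,\qquad y^2=x^3+f_8(t)x,\qquad y^2=x^3+f_{12}(t)$$
respectively, where $\deg f_i=i$. It satisfies (c). These families have $3,5,9$ moduli. Their periods lie in an eigenspace of the automorphism of order 3 or 4, hence in a ball of dimension $\frac12\operatorname{rank}T_X-1$. So $\rho(X)\leq14,10,2$ respectively.

Thus $X'$ satisfies neither (a) nor (b). It does not satisfy (c) either, by Section \ref{sub:fibrations}.

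Suppose that it satisfies (d), with $\deg j=(p+1)k$, and with $n_m$ multiplicative and $n_a$ additive fibres. Then $n_m\leq2k$. The local monodromy of each fibre has an eigenvalue in $\F_p$ of order dividing $h$. For $(7,3)$ this allows only the additive types $IV$ and $IV^*$, and for $(5,4)$ it excludes the type $II$. Counting Euler numbers gives
$$\epsilon\, n_a\leq24-(p+1)k,\qquad\text{where }\epsilon=4,3,2\ \text{ for }\ h=3,4,6 .$$
The components of the fibres give $\rho(X')\geq26-n_m-2n_a$. This is at least $14+2k$, $10+2k$ and $2+6k$ respectively, a contradiction.

\smallskip
\emph{The case $p=3$, $h=2$.} Let $J$ be the surface $y^2=x^3+f_{12}(t)$ above, so that $T_J=U^2\oplus E_8^2$. Let $e$ be a primitive isotropic vector of a summand $U$, put $\alpha(v)=(v\cdot e)/17$, and let $X=J_\alpha$. The points with $x=0$ show that the fibration has type $(3,2)$, so $X$ has an $\mathfrak S_3$-cover. The lattice $NS(X)$ has rank 2 and discriminant group $(\Z/17\Z)^2$. Hence all self-intersections on $X$ and on $X'$ are divisible by $34$.

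Suppose that $X'$ has a triple cover by a K3 surface. Write $g_*\mathcal O_Z=\mathcal O\oplus\mathcal F^\vee$ and $L=c_1(\mathcal F)$. Then $2L$ is the class of an effective divisor with support $B$. Since $Z$ has rational singularities, $\chi(\mathcal O_Z)=2$, and so $c_2(\mathcal F)=4+L^2/2$.

By \cite{Mi}, the cover is given by a section of $\operatorname{Sym}^3\mathcal F\otimes\mathcal O(-L)$. This section defines a divisor $Z^\sharp\subset\PP(\mathcal F)$ birational to $Z$, with dualizing sheaf $\mathcal O(1)$. Thus
$$K_{Z^\sharp}^2=2L^2-3c_2(\mathcal F)=L^2/2-12 .$$
The section $\omega$ of this sheaf vanishes only where $Z^\sharp\to X'$ is not \'etale. On a resolution its divisor is therefore exceptional, so $K_{Z^\sharp}^2\leq0$ and $L^2\leq24$.

Since $X'$ has no $(-2)$-curves, $L$ is nef, and hence $L^2=0$. The curve $B$ is not empty, so it lies in fibres of a genus one fibration. All fibres of this fibration are reduced and irreducible.

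The cover is not a base change, for then $R$ would contain a whole fibre of $Z$ over the new base. So the fibration has type $(3,1)$ or $(3,2)$, by Lemma \ref{lem:isogeny}(2). A non-constant $j$ would have a pole of order at least 3, and hence a reducible fibre. Therefore $j$ is constant, all singular fibres have type $II$, and $j\equiv0$. This is impossible on $X'$.

\smallskip
\emph{The case $p=13$, $h=12$.} Only (d) applies, and the base is $X_0(13)$. Its two cusps and four elliptic points contribute at least $14+2\cdot3+2\cdot2=24$ to the Euler number. So the singular fibres are $I_{13}+I_1+2III+2II$, and the Jacobian $J$ is unique. Thus only countably many surfaces have a $G$-cover, and it suffices to show that $\rho(J)\neq20$.

The classical formula for $j$ on $X_0(13)$ (see \cite{Mai}) is $j=PF^3/t=1728+QH^2/t$, where
\begin{gather*}
P=t^2+5t+13,\qquad Q=t^2+6t+13,\qquad F=t^4+7t^3+20t^2+19t+1,\\
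H=t^6+10t^5+46t^4+108t^3+122t^2+38t-1 .
\end{gather*}
Hence $J$ is the K3 surface $y^2=x^3-3PQFx+2PQ^2H$. Its discriminant is a constant multiple of $tP^2Q^3$, and it has good reduction at 7.

By the uniqueness of $J$, the 13-isogeny gives a rational self-map $\varphi$ of $J$ over the Fricke involution $t\mapsto13/t$. Its square is fibrewise multiplication by $\pm13$. The sign is negative, because $\varphi$ restricts to an endomorphism of the smooth fibres over $t^2=13$. So $(\varphi^*)^2=-13$ on the 2-form, and hence on $T_J$.

Counting points with Euler's criterion gives $\#J(\F_7)\equiv1+6N\pmod 7$, where $N=195948$ is the coefficient of $t^6$ in $PQ^2H$. So the trace of Frobenius on $H^2$ is $3$ modulo $7$.

Suppose that $T_J$ has rank 2. The trace on $NS(J)$ is an integer divisible by 7. By the Weil bound, the trace $\tau$ on $T_J\otimes\Q_{13}$ then lies in $\{-11,-4,3,10\}$. Frobenius is a similitude with multiplier 49 and non-zero trace, so its determinant is 49. As $7\nmid\tau$, no positive power of it is scalar.

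Some power of Frobenius commutes with $\varphi^*$, so Frobenius and $\varphi^*$ generate the same quadratic algebra over $\Q_{13}$. Thus $-13(\tau^2-196)$ is a square in $\Q_{13}$. But $\tau^2-196\in\{-75,-180,-187,-96\}$ is prime to 13, a contradiction.
\end{proof}

\section{K3 surfaces covered by Abelian surfaces}

By Theorem \ref{thm:main}, an Abelian surface is never a non-Galois solvable cover of prime degree $p\geq5$ of a K3 surface. In composite degree such covers exist, and Question A) fails for them too.

\begin{theorem}\label{thm:abelian}
Let $p\geq13$ be a prime with $p\equiv1\pmod3$. There are K3 surfaces $X$ and $X'$, with isometric N\'eron--Severi lattices and with transcendental lattice $U(p)^2$, such that:
\begin{enumerate}
\item $X$ has a solvable cover of degree $4p$ by an Abelian surface;
\item $X'$ has no solvable cover by an Abelian surface whose degree is not divisible by $p^2$.
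\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: an isotrivial fibration.} Each of the lattices $\Gamma=U^2$ and $\Gamma=E_8$ has an isometry $\sigma$ with $\sigma^2+\sigma+1=0$. Over $\Z_p$, the two eigenspaces of $\sigma$ are totally isotropic and have dual bases $(e_i)$ and $(f_i)$. Let $\Gamma^\circ\subset\Gamma$ be the sublattice of index $p$ obtained by replacing $f_2$ with $pf_2$.

The discriminant group of $\Gamma^\circ$ is generated by the isotropic eigenvectors $e_2/p$ and $f_2$. So $(U^2)^\circ$ and $E_8^\circ$ can be glued $\sigma$-equivariantly to an even unimodular lattice. Adding $(E_8,\sigma)$ and $(U,\mathrm{id})$, we obtain the K3 lattice with an isometry $\sigma$ whose invariant lattice is $U$.

Take a very general period in an eigenspace of $\sigma$ on $(U^2)^\circ\otimes\C$. It defines a K3 surface $J$ with $T_J=(U^2)^\circ$. Up to reflections and a sign, the invariant lattice $U$ defines a fibration with a section on $J$. We claim that $j\equiv0$.

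The fibration deforms when the period moves in the eigenspace of $\sigma$ on $U^\perp\otimes\C$. The very general such deformation has $NS=U$. There $\sigma$ is induced by an automorphism of order 3, with Lefschetz number $-6$. It must fix a curve of genus at least 2, so it acts trivially on the base, and $j\equiv0$. The claim follows by continuity.

The automorphism of order 3 of the generic fibre of $J$ acts on $T_J$ as $\sigma^{\pm1}$, since it does so on the period.

\smallskip
\emph{Step 2: the surface $X$.} Choose $\psi\in\Z[\sigma]$ of norm $p$ which acts as a unit on the $f_i$. It acts as $p$ times a unit on the $e_i$. Define $\alpha:T_J\to\frac1p\Z/\Z$ by
$$\alpha(f_1)=\alpha(e_2)=1/p,\qquad\alpha(e_1)=\alpha(pf_2)=0 .$$
Put $Y=J_\alpha$ and $X=J_{\alpha\circ\psi}$. The class $\alpha\circ\psi$ is the image of $\alpha$ under an endomorphism of degree $p$ of the generic fibre. So there is a cover $Y\dra X$ of degree $p$, which is solvable by the proof of Lemma \ref{lem:isogeny}.

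Over $\Z_p$, the kernel of $\alpha\circ\psi$ is $\langle e_1,e_2,pf_1,pf_2\rangle$. Hence $T_X=\bar\psi(U^2)\simeq U(p)^2$. The kernel of $\alpha$ is the orthogonal sum
$$\langle e_1,\ f_1-e_2\rangle\oplus\langle pe_2,\ pf_2+pe_1\rangle .$$
So $T_Y$ lies in the genus of $U\oplus U(p^2)$, and it is isometric to this lattice by \cite[Corollary 1.13.3]{N3}.

In particular $T_Y$ embeds primitively in $U^3$. By \cite[Theorem 6.3]{Mo} and \cite[Theorem 2.5]{Ma}, such a K3 surface has a double cover by a Kummer surface $\operatorname{Km}(A)$. The composition $A\dra\operatorname{Km}(A)\dra Y\dra X$ proves (1).

\smallskip
\emph{Step 3: the surface $X'$.} Let $X'$ be a very general deformation of $X$, and suppose it has a cover as in (2). Factor this cover along a maximal chain of intermediate fields. The intermediate surfaces have $\kappa=0$ and $p_g=1$, so their minimal models are K3 or Abelian. Each step has primitive solvable monodromy, hence prime power degree.

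A primitive sublattice of rank 4 of $U^3$ is not totally isotropic modulo $p$, whereas $T_{X'}$ is. So $X'$ has no cover of degree prime to $p$ by an Abelian surface. Hence one step $Y_1\dra X_1$ has degree $p$, and the remaining steps have degree prime to $p$. For the same reason, $X_1$ is a K3 surface which does not satisfy condition (a) of Theorem \ref{thm:main}.

Since $p>7$, this step is not Galois and (b) does not apply. Condition (c) would give a non-scalar Hodge endomorphism of $T_{X_1}\otimes\Q\simeq T_{X'}\otimes\Q$. Condition (d) requires $p=13$ and allows only one rational Hodge structure, which a very general period avoids. This contradicts Theorem \ref{thm:main}.
\end{proof}

\end{document}
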